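# Counting stationary solutions of the two-dimensional Gross–Pitaevskii equation: superpolynomially many branches from the linear limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the steady states of the repulsive, two-dimensional Gross–Pitaevskii equation with an isotropic parabolic trap of strength $\Omega$. Numerical continuation has produced finite lists of the branches that emerge from its lowest linear levels. We prove that at least $2^{\gamma\sqrt n}$ branches, no two related by a symmetry, emerge from the level $\mu=(n+1)\Omega$ for every large $n$. Here $\gamma>0$ is a constant. The new states are superpositions of order $\sqrt n$ polar modes, a fixed fraction of which carry arbitrarily prescribed signs. The proof is analytical and rests on an exact positive formula for all the interaction coefficients within one level.

## I. Introduction

Trapped Bose–Einstein condensates support dark solitons, ring solitons, vortices and vortex clusters. Many of these structures can be traced back to the low-density limit, where they become eigenfunctions of the harmonic oscillator [2,3].

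In one dimension each linear level is simple and gives rise to one branch. In two dimensions the level $\mu=(n+1)\Omega$ has multiplicity $n+1$, and the nonlinearity decides which superpositions survive. Charalampidis, Kevrekidis and Farrell [1] explored the levels $n\le5$ by deflated continuation. They found many new branches and listed fourteen states at each of their two highest levels. Wang [4] later developed a systematic numerical search of the low-lying degenerate levels, based on random initial superpositions. Such computations leave open how the number of branches grows with $n$.

The analytical constructions known to us involve few modes. Kapitula, Kevrekidis and Carretero-González [2] obtained rings, multi-poles and necklaces by Lyapunov–Schmidt reduction. Contreras and García-Azpeitia [5] obtained global branches in symmetry classes where the eigenvalue becomes simple; see [6] for rotating traps. Germain, Hani and Thomann [7] studied the reduced dynamics on the first eigenspaces, in the setting of the continuous resonant equation [8]. Finding a few states in each rotational symmetry class can give only polynomially many branches. To our knowledge, no superpolynomial lower bound has been available.

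In this paper we prove the lower bound $2^{\gamma\sqrt n}$, with all the branches in a single symmetry class. The closest precedent is the cubic Dirichlet problem on a rectangle, where an eigenvalue of multiplicity $k$ yields $(3^k-1)/2$ pairs of real branches [9]. There the reduced energy is exactly even in each amplitude. In the trap, four-wave mixing destroys this property.

We recover it approximately by using angular momenta spaced by a large multiple of $\sqrt n$. We then prescribe the signs of many amplitudes, minimize the reduced energy, and show that none of these amplitudes vanishes at a minimizer. Labelling states by signs is familiar from the anti-continuum limit of lattices [10]. Excluding gaps by the convexity of a kernel is a classical device of potential theory [11]. Our task is to establish these mechanisms within an oscillator level, uniformly in $n$.

Section II states the theorem and reduces it to finite dimensions. Section III computes the interaction coefficients and constructs the branches. Section IV discusses extensions and what remains open.

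## II. The model and setup

In polar coordinates $(\rho,\theta)$, the steady states with chemical potential $\mu$ solve

$$-\tfrac12\nabla^2\phi+\tfrac12\Omega^2\rho^2\phi+|\phi|^2\phi=\mu\phi ,\qquad \phi\in\Sigma=\{\phi\in H^1(\mathbb R^2):\rho\phi\in L^2\}. \tag{1}$$

The scaling $\phi(\mathbf r)=\sqrt\Omega\,\tilde\phi(\sqrt\Omega\,\mathbf r)$, $\mu=\Omega\tilde\mu$ allows us to set $\Omega=1$. The operator $H=\frac12(-\nabla^2+\rho^2)$ has eigenvalue $n+1$ on the space $E_n$ with orthonormal basis

$$\psi_l=F_{|l|}(\rho)e^{il\theta},\qquad F_{|l|}\propto\rho^{|l|}\mathcal L_a^{|l|}(\rho^2)e^{-\rho^2/2},\qquad l=-n,-n+2,\dots,n .$$

Here $\mathcal L$ denotes a Laguerre polynomial and $a=(n-|l|)/2$ is the number of radial nodes. We take $F_{|l|}$ positive for large $\rho$.

A *branch* from level $n$ is a real-analytic family $\phi_\varepsilon$, $0<\varepsilon<\varepsilon_0$, of solutions of (1) with $\mu=n+1+\varepsilon$, such that

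$$\phi_\varepsilon/\sqrt{2\pi\varepsilon}\to u\in E_n\setminus\{0\}\quad\text{in }\Sigma\text{ as }\varepsilon\to0 .$$

We call $u$ its *seed*. Let $B(n)$ be the number of seeds modulo phase shifts, rotations, reflections and complex conjugation.

**Theorem.** *There are constants $\gamma>0$, $L$ and $n_0$ such that*

$$B(n)\ge2^{\gamma\sqrt n}\qquad\text{for all } n\ge n_0 .$$

*More precisely, let $h$ be the least integer with $h\ge L\sqrt n$ and $h\equiv n\pmod 2$. Assign an arbitrary sign to each $l\equiv h\pmod{4h}$ with $2n/5\le|l|\le3n/5$. Then there is a seed*

$$u=\sum_{l\equiv h\ (\mathrm{mod}\ 4h)}z_l\psi_l,\qquad z_l\in\mathbb R,$$

*in which each of these coefficients is nonzero and has the assigned sign.*

We work in the real subspace $\Sigma_h\subset\Sigma$ defined by

$$\phi\big(\rho,\theta+\tfrac{\pi}{2h}\big)=i\phi(\rho,\theta),\qquad \phi(\rho,-\theta)=\overline{\phi(\rho,\theta)} .$$

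Both $H$ and the nonlinearity respect these conditions. The space $V=E_n\cap\Sigma_h$ is the real span of the $\psi_l$ with $l\equiv h\pmod{4h}$. The reduced energy is

$$J(u)=\tfrac12Q(u)-N(u),\qquad Q(u)=2\pi\int|u|^4,\qquad N(u)=\int|u|^2 .$$

**Lemma 1.** *Let $\mathcal C\subset V$ be closed and nonempty. If all minimizers of $J$ on $\mathcal C$ are nonzero interior points of $\mathcal C$, then one of them is a seed.*

*Proof.* Write $\phi=\sqrt{2\pi\varepsilon}\,(u+v)$, with $u\in V$ and $v\in\Sigma_h$ orthogonal to $E_n$. Equation (1) becomes

$$(H-n-1)v=\varepsilon\,(1-2\pi|u+v|^2)(u+v).$$

The cubic term is a continuous real polynomial map $\Sigma\to L^2$. On $E_n^\perp$, the operator $H-n-1$ has a bounded inverse from $L^2$ to $\Sigma$. The implicit function theorem therefore solves the $E_n^\perp$ component by an analytic function $v(u,\varepsilon)=O(\varepsilon)$, for $u$ in any fixed ball and $|\varepsilon|$ small. The remaining component says that $u$ is a critical point of

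$$J_\varepsilon(u)=\varepsilon^{-1}\langle v,(H-n-1)v\rangle+J(u+v).$$

This function is analytic in $(u,\varepsilon)$, and $J_0=J$.

Since $J$ is coercive on $V$, its minimizers on $\mathcal C$ form a compact set $Z$. Choose a bounded open set $O\supset Z$ with $\overline O\subset\mathcal C$. On $\partial O$, $J$ exceeds its minimum. Hence $J_\varepsilon$ attains its minimum over $\overline O$ inside $O$ for small $\varepsilon$. As $\varepsilon\downarrow0$, these critical points accumulate at some $u_0\in Z$.

The curve selection lemma [12] states that a point in the closure of a semianalytic set is the endpoint of an analytic arc that otherwise lies in the set. Apply it to $(u_0,0)$ and $\{\nabla J_\varepsilon(u)=0,\ \varepsilon>0\}$. Along the arc, $\varepsilon$ has positive derivative for small positive parameter values, so it can serve as the parameter. This gives a branch with seed $u_0$. ∎

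## III. Analytical Results

### A. The interaction coefficients

The quartic form $Q$ has coefficients

$$T(l_1,l_2,l_3,l_4)=2\pi\int\psi_{l_1}\psi_{l_2}\overline{\psi_{l_3}\psi_{l_4}},$$

which vanish unless $l_1+l_2=l_3+l_4$. For such a quartet, let $p\le q\le r$ be the three integers

$$\tfrac12|l_1+l_2|,\qquad\tfrac12|l_1-l_3|,\qquad\tfrac12|l_1-l_4|$$

in increasing order. Solving for the $l_i$ shows that the four numbers $|l_i|$ are the four numbers $|r\pm q\pm p|$. Thus $T$ depends only on $n,p,q,r$. Put

$$a=\frac{n-p-q-r}{2},\qquad g_k=\frac{\Gamma(k+\frac12)}{\sqrt\pi\,k!},\qquad f(s)=\frac{s(s+q+r)}{(s+q)(s+r)}=1-\frac{qr}{(s+q)(s+r)} .$$

The sequence $g_k$ decreases and satisfies

$$g_k\le(k+1)^{-1/2},\qquad g_k^2=\frac1{\pi(k+1)}+O\big((k+1)^{-2}\big),\qquad \sum_{k\ge0}g_ks^k=(1-s)^{-1/2}.$$

**Lemma 2.** *For every quartet with $l_1+l_2=l_3+l_4$,*

$$T=\Big(\prod_{i=1}^pf(a+i)\Big)^{1/2}\ \sum_{k=0}^a g_k\,g_{k+p}\,g_{a+q-k}\,g_{a+r-k}\prod_{i=0}^{k-1}f(a-i). \tag{2}$$

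*If $pqr\ge n^2$, then*

$$0<T\le\sqrt{\frac{2}{r(a+q)}}\;e^{-pqr/(2n^2)} . \tag{3}$$

*Proof.* We first write $T$ as a one-dimensional integral. This step is a version, within one level, of the rectangle representation of the resonant Hamiltonian in [8].

Let $(x',y')$ be Cartesian coordinates rotated by $\vartheta$. Let $\Pi_m^\vartheta$ project onto $\varphi_m(x')\varphi_{n-m}(y')$, where the $\varphi_m$ are the normalized Hermite functions. For $u,v\in E_n$, orthogonality in $y'$ and the Fourier transform of $\varphi_m^2$ give

$$\int u\bar v\,e^{-i\xi x'}=\sum_{m=0}^n\langle v,\Pi_m^\vartheta u\rangle\,\mathcal L_m(\xi^2/2)e^{-\xi^2/4}.$$

The functions of $\xi$ on the right are orthonormal for the measure $\xi\,d\xi$ on $(0,\infty)$.

Write $e_m=\psi_{2m-n}$ and $b=a+q$. The modes $e_a,e_{b+p},e_{a+p},e_b$ form a quartet with the given $p,q,r$. Apply Plancherel's theorem in polar coordinates to $e_a\overline{e_{a+p}}$ and $e_b\overline{e_{b+p}}$. The dependence on $\vartheta$ cancels, leaving

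$$T=\sum_m\langle e_{a+p},\Pi^0_me_a\rangle\,\overline{\langle e_{b+p},\Pi^0_me_b\rangle}. \tag{4}$$

In terms of the creation operators $A_\pm^\dagger=(A_x^\dagger\pm iA_y^\dagger)/\sqrt2$,

$$e_m=w_m^{-1/2}(A_+^\dagger)^m(A_-^\dagger)^{n-m}|0\rangle,\qquad w_m=m!\,(n-m)!.$$

The $\Pi_m^0$ are the spectral projections on $E_n$ of

$$X=A_x^\dagger A_x-A_y^\dagger A_y=A_+^\dagger A_-+A_-^\dagger A_+,$$

with eigenvalues $2m-n$. By Parseval's identity, (4) becomes

$$T=\frac1\pi\int_0^\pi D_a(t)\overline{D_b(t)}\,dt,\qquad D_m(t)=i^{-p}\langle e_{m+p},e^{itX}e_m\rangle .$$

Since $e^{itX}A_\pm^\dagger e^{-itX}=A_\pm^\dagger\cos t+iA_\mp^\dagger\sin t$, the binomial theorem gives Wigner's formula

$$D_m(t)=\sqrt{w_mw_{m+p}}\sum_k\frac{(-1)^k\sin^{2k+p}t\,\cos^{n-2k-p}t}{k!\,(k+p)!\,(m-k)!\,(n-m-p-k)!}.$$

We integrate term by term, using

$$\int_0^\pi\sin^{2s}t\,\cos^{2n-2s}t\,dt=\frac{\Gamma(s+\frac12)\Gamma(n-s+\frac12)}{n!}.$$

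For a fixed index $k$ in $D_a$, the sum over the index $j$ in $D_b$ is

$$\sum_j\frac{(-1)^j\,\Gamma(k+p+j+\frac12)\Gamma(n-k-p-j+\frac12)}{j!\,(j+p)!\,(b-j)!\,(a+r-j)!}
=\frac{n!\,\Gamma(k+p+\frac12)\Gamma(b-k+\frac12)\Gamma(a+r-k+\frac12)}{w_b\,w_{b+p}\,\Gamma(\frac12-k)} .$$

This is the Pfaff–Saalschütz identity [13],

$${}_3F_2(-b,\alpha,\beta;\ \nu,1+\alpha+\beta-\nu-b;\ 1)=\frac{(\nu-\alpha)_b(\nu-\beta)_b}{(\nu)_b(\nu-\alpha-\beta)_b},$$

with $\alpha=-a-r$, $\beta=k+p+\frac12$ and $\nu=p+1$. The relation $1/\Gamma(\frac12-k)=(-1)^k\Gamma(k+\frac12)/\pi$ removes the remaining sign. We obtain

$$T=\sum_{k=0}^ag_kg_{k+p}g_{a+q-k}g_{a+r-k}\,t_k,\qquad t_k=\sqrt{\frac{w_aw_{a+p}}{w_bw_{b+p}}}\;\frac{(a+q-k)!\,(a+r-k)!}{(a-k)!\,(a+q+r-k)!}.$$

Here $t_0^2=\prod_{i=1}^pf(a+i)$ and $t_{k+1}/t_k=f(a-k)$, which proves (2).

For (3), put $\kappa=qr/n^2\le1$. Every factor $f$ in (2) is at most $e^{-\kappa}$. Also $(k+p)(a+q-k)\ge p(a+q)$ and $a+r-k\ge r$. Therefore

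$$T\le \frac{e^{-p\kappa/2}}{\sqrt{p(a+q)r}}\sum_{k\ge0}g_ke^{-k\kappa}\le\frac{e^{-p\kappa/2}}{\sqrt{p(a+q)r}}\sqrt{\frac2\kappa}.$$

The hypothesis $p\kappa\ge1$ gives (3). ∎

### B. The density–density kernel

From here on, $c$ and $C$ are positive absolute constants. The constants $C_\delta$ and those in $O_\delta$ depend only on a number $0<\delta\le1/20$. We choose $\delta$ small, then $L$ large depending on $\delta$, and finally $n$ large depending on both. The symbol $o(1)$ refers to $n\to\infty$.

Let $K(a,b)=T(l,l',l,l')$, where $a,b$ are the node numbers of $\psi_l,\psi_{l'}$. This kernel is symmetric. Define

$$\sigma(a)=a(n-a),\qquad \lambda(a)=1-\frac{2a}n=\frac{|l|}{n},\qquad G(a)=g_ag_{n-a}.$$

Then $G\ge g_n^2\ge c/n$, and for $\lambda\le1-\delta$,

$$G=\frac{2+O_\delta(1/n)}{\pi n\sqrt{1-\lambda^2}}. \tag{5}$$

**Lemma 3.** *Let $0\le a'\le a\le b\le b'\le n/2$ be integers.*

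*(i) With one argument fixed, $K$ is a convex function of $\sigma$ of the other argument, on each side of the diagonal.*

*(ii) $G$ is decreasing, and*

$$K(a,b)-K(a,b')\ge G(b)-G(b'),\qquad K(a,b)-K(a',b)\ge G(b)\,\frac{\sigma(a)-\sigma(a')}{n^2}.$$

*(iii) $K(a,b)\ge G(b)\ge c/n$. If $b-a\ge n/20$, then $K(a,b)\le C/n$.*

*(iv) If $\lambda(a),\lambda(b)\in[\delta,1-\delta]$, then*

$$K(a,b)=\frac{G(b)}\pi\log\frac n{b-a+1}+O_\delta(1/n).$$

*(v) If $\lambda(a),\lambda(b)$ are both below $\delta$, or both above $1-\delta$, then $K(a,b)\ge c\log(1/\delta)/n$.*

*Proof.* Here $p=0$, $q=b-a$ and $r=n-a-b$. Using $g_{m-1}=g_m\,m/(m-\frac12)$, formula (2) takes the two forms

$$K(a,b)=\sum_{k=0}^ag_k^2\,g_{b-k}\,g_{n-b-k}\prod_{i=0}^{k-1}f(a-i), \tag{6}$$

$$K(a,b)=G(b)\sum_{k=0}^ag_k^2\prod_{i=0}^{k-1}\frac{\sigma(a)-\sigma(i)}{\sigma(b)-\sigma(i+\frac12)}. \tag{7}$$

*(i) and (ii).* Fix $b$. Replace the numerators in (7) by their positive parts and extend the sum to $k\le b$; this does not change its value. Each term is now a product of nonnegative, nondecreasing, convex functions of $\sigma(a)$. It therefore has the same three properties.

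Next fix $a$. Direct computation gives

$$\frac{G(b+1)-G(b)}{\sigma(b+1)-\sigma(b)}=-\frac{G(b)}{2(b+1)(n-b-\frac12)}\qquad(b+1\le n/2).$$

This slope is negative and increases with $b$. Hence each term of (7) is a product of nonnegative, nonincreasing, convex functions of $\sigma(b)$, and again inherits these properties. This proves (i). Keeping only the term $k=0$, respectively $k=1$, in the two differences proves (ii).

*(iii).* The lower bound is the term $k=0$. If $r\ge q\ge n/20$, then in (6) we have $f\le e^{-1/400}$ and $g_{b-k}g_{n-b-k}\le20/n$. Summing the geometric series gives the upper bound.

*(iv).* Now $a\ge\delta n/2$ and $r\ge\delta n$. The terms of (6) with $k>a/2$ sum to at most $(2/a)\,g_r\sum_{m\le n}g_m=O_\delta(1/n)$. For $k\le a/2$,

$$g_{b-k}g_{n-b-k}=G(b)\big(1+O_\delta(k/n)\big),\qquad e^{-4kq/(\delta n)}\le\prod_{i=0}^{k-1}f(a-i)\le e^{-\delta kq/n}.$$

The last two bounds follow from $1/f(s)\le1+q/s$ and $1-f(s)\ge qr/n^2$. For either exponent $\kappa=4q/(\delta n)$ or $\kappa=\delta q/n$,

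$$\sum_{k\le a/2}\frac{e^{-\kappa k}}{k+1}=\log\frac n{q+1}+O_\delta(1).$$

The expansion of $g_k^2$ now gives (iv).

*(v).* If both values exceed $1-\delta$, then $b\le\delta n/2$, and $K\ge G(b)\ge c/(n\sqrt\delta)$. If both are below $\delta$, then $q,r\le\delta n$. For $k\le1/\delta$, each factor $f$ in (6) is at least $1-16\delta^2$, so their product is at least $1-16\delta\ge1/5$. These terms contribute at least $c\log(1/\delta)/n$. ∎

### C. A chain of well-separated modes

Order the modes of $V$ by increasing $|l|$:

$$l_j=(-1)^j(2j+1)h,\qquad j=0,1,\dots,\qquad |l_j|\le n .$$

We call the indices $j$ *sites*. Put $M=n/h$. Site $j$ has node number $a_j$, and

$$\lambda_j=\frac{2j+1}{M},\qquad |a_i-a_j|=h|i-j|,\qquad \sigma(a_j)=\frac{n^2-h^2}4-h^2j(j+1).$$

Let

$$W=\{j:\delta\le\lambda_j\le1-\delta\},\qquad S=\{j:\tfrac25\le\lambda_j\le\tfrac35\}.$$

For $u=\sum_jz_j\psi_{l_j}$, define the occupations $N_j=z_j^2$ and their envelope

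$$Y_j=\max_iL^{-|i-j|}N_i\ \ge N_j.$$

Separating the quartets with $\{l_1,l_2\}=\{l_3,l_4\}$ from the rest gives

$$Q=\sum_{i,j}A_{ij}N_iN_j+R,\qquad A_{ij}=\begin{cases}K(a_i,a_i),&i=j,\\ 2K(a_i,a_j),&i\ne j.\end{cases}$$

Only the four-wave mixing term $R$ depends on the signs of the $z_j$. Let $R_j$ be the sum of the absolute values of the terms of $R$ that contain $z_j$. Define the mean field $U_j=\sum_kA_{jk}N_k$ and its second difference

$$\mathcal DU_j=\frac{jU_{j+1}+(j+1)U_{j-1}}{2j+1}-U_j .$$

**Lemma 4.** *The following estimates hold for all $u\in V$, whenever the sites displayed lie in $W$:*

$$R_j\le\frac{Y_j^2}{L^2n}, \tag{8}$$

$$A_{jj}+A_{j+1,j+1}-2A_{j,j+1}\le\frac{C_\delta\log L}{n}, \tag{9}$$

$$n\,\mathcal DU_j\ge N_{j-1}+N_{j+1}-C_\delta N_j\log L. \tag{10}$$

*Proof.* Consider a quartet in $R$ that contains site $j$. Its numbers $p,q,r$ are nonzero multiples of $h$. Indeed, the two differences are nonzero by the definition of $R$, and half the sum of two admissible angular momenta is an odd multiple of $h$. Write $q=sh$.

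All four values of $|l|$ lie between $r-p-q$ and $r+p+q$. Since one of them belongs to $[\delta n,(1-\delta)n]$,

$$r\ge\frac{\delta n}3,\qquad a+q\ge\frac{a+p+q}2\ge\frac{\delta n}4,\qquad \frac{pqr}{n^2}\ge\frac{s\delta L^2}3\ge1 .$$

Moreover, all four sites are within distance $2s$ of $j$. So there are at most $(4s+1)^4$ such quartets, and each product of four amplitudes is at most $L^{4s}Y_j^2$ in modulus. By (3),

$$R_j\le\frac{5Y_j^2}{\delta n}\sum_{s\ge1}(4s+1)^4L^{4s}e^{-s\delta L^2/6}.$$

This gives (8) for large $L$.

Next put $\omega=nG(a_j)/\pi$, so that $c\le\omega\le C_\delta$. By (5), $G$ changes between neighbouring sites by a factor $1+O_\delta(h/n)$, and $(h/n)\log n\to0$. For $i,k\in\{j-1,j,j+1\}\cap W$, Lemma 3(iv) therefore gives

$$nA_{ik}=\omega\log\frac n{L^2}+2\omega\log L\cdot\mathbf 1_{i=k}+O_\delta(1). \tag{11}$$

The first term cancels in (9), which follows.

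For (10), we apply $\mathcal D$ to each column $k$ of $A$. The operator $\mathcal D$ annihilates affine functions of $j(j+1)$ and is nonnegative on convex ones. Columns with $|k-j|\ge2$ thus contribute nonnegatively, by Lemma 3(i). By (11), the coefficient of $N_{j\pm1}$ in $n\mathcal DU_j$ is at least $\frac23\omega\log L-C_\delta\ge1$. The coefficient of $N_j$ is $-2\omega\log L+O_\delta(1)$. ∎

### D. Minimizers with prescribed signs

Fix signs $\tau_j=\pm1$ for $j\in S$, and let

$$\mathcal C_\tau=\{u\in V:\ \tau_jz_j\ge0\text{ for all }j\in S\}.$$

**Proposition.** *For suitable $\delta$ and $L$, all large $n$ and all $\tau$, every minimizer of $J$ on $\mathcal C_\tau$ has $z_j\ne0$ for all $j\in S$.*

*Proof.* Let $u$ be a minimizer. All estimates below are uniform in $\tau$ and $u$.

*Step 1: the total occupation.* Since $\mathcal C_\tau$ is a cone, varying the scale of $u$ gives $Q=N$, and so $J(u)=-N/2$. The Cauchy–Schwarz inequality on circles and Lemma 3(iii) give

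$$N=Q\ge\sum_{i,j}K(a_i,a_j)N_iN_j\ge \frac{cN^2}n. \tag{12}$$

For a lower bound on $N$, distribute an occupation $tn$ equally among the sites with $\frac1{10}\le\lambda_j\le\frac3{10}$. This trial state belongs to $\mathcal C_\tau$ for every choice of its signs. Each monomial of $R$ contains some amplitude to an odd power, so $R$ averages to zero over these choices. We choose signs with $R\le0$.

The number of sites used is comparable to $M$. Lemma 3(iv), applied with the fixed value $1/20$ in place of $\delta$, bounds $Q$ for the trial state by

$$\frac{Ct^2n}{M}\Big(\log n+\sum_{1\le d\le M}\big(1+\log\tfrac Md\big)\Big)\le Ct^2n .$$

A small absolute $t$ then gives $\min J\le-cn$. Together with (12), this yields

$$cn\le N\le Cn. \tag{13}$$

*Step 2: dominant sites.* Call $j$ *dominant* if $N_j=Y_j$. Since $u\neq0$, every $Y_j$ is positive, so dominant sites have $z_j\ne0$. Let $I$ be the set of dominant sites in $W$. We shall prove that $S\subset I$.

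The envelope satisfies $Y_j\ge L^{-|i-j|}Y_i$. Consequently, any site $i$ that attains the maximum defining $Y_j$ is itself dominant.

The non-dominant sites carry a total occupation of at most $2N/(L-1)\le4N/L$. To bound the occupation outside $W$, restrict the double sum in (12) to either end of the chain and use Lemma 3(v) and (13). Each end carries at most $CN/\sqrt{\log(1/\delta)}$. Hence

$$\sum_{j\notin I}N_j\le\eta N,\qquad\eta=\frac{C}{\sqrt{\log(1/\delta)}}+\frac4L . \tag{14}$$

We can make $\eta$ as small as we wish. In particular, $I$ is nonempty.

At $i\in I$ no constraint is active, so

$$0=z_i\,\partial_{z_i}J=2N_i(U_i-1)+\tfrac12z_i\,\partial_{z_i}R .$$

Since $|z_i\partial_{z_i}R|\le4R_i$, estimate (8) gives

$$|U_i-1|\le\frac{N_i}{L^2n}\qquad(i\in I). \tag{15}$$

*Step 3: $I$ has no gaps.* Suppose that $i<i'$ are successive elements of $I$ with $i'\ge i+2$. Assume $N_i\ge N_{i'}$; in the other case the same argument applies with the chain read backwards. For $i<j<i'$,

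$$N_j\le Y_j=\max\big(L^{-(j-i)}N_i,\ L^{-(i'-j)}N_{i'}\big).$$

It follows that

$$Y_{i+1}=\frac{N_i}L,\qquad\sum_{i<j<i'}N_j\le\frac{4N_i}L. \tag{16}$$

Transfer an occupation $t=N_i/L$ from site $i$ to site $i+1$, respecting any sign constraints. This leaves $N$ unchanged. Before and after the transfer, $Y_i$ and $Y_{i+1}$ are at most the original $N_i$. By (8), $R$ changes by at most $4t^2/n$. Minimality and (9) give

$$0\le2t\,(U_{i+1}-U_i)+\frac{C_\delta t^2\log L}{n}.$$

Writing $m=N_i/n>0$, we obtain

$$U_{i+1}-U_i\ge-C_\delta\,m\,\frac{\log L}L. \tag{17}$$

Introduce the slopes $s_j=(U_j-U_{j-1})/j$. On $W$ we have $\delta M/3\le j\le M/2$. By (10), for $i<j<i'$,

$$s_{j+1}-s_j=\frac{2j+1}{j(j+1)}\,\mathcal DU_j\ge\frac{N_{j-1}+N_{j+1}-C_\delta N_j\log L}{nM}.$$

Sum this inequality starting from $j=i+1$. Among the positive terms keep only $N_i$, and bound the negative ones by (16). Together with (17), this gives

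$$s_j\ge\frac mM\Big(1-C_\delta\frac{\log L}L\Big)\ge\frac m{2M}\qquad(i+2\le j\le i').$$

Therefore

$$U_{i'}-U_i=U_{i+1}-U_i+\sum_{j=i+2}^{i'}js_j\ge m\Big(\frac\delta6-C_\delta\frac{\log L}L\Big).$$

But (15) gives $|U_{i'}-U_i|\le2m/L^2$. For large $L$ this is a contradiction. Thus $I$ is an interval of sites.

*Step 4: $I$ contains $S$.* Otherwise one of two cases occurs.

- (a) The first site $i$ of $I$ has $\lambda_i>2/5$. Let $j$ be a site with $\lambda_j$ nearest to $1/5$.
- (b) The last site $i$ of $I$ has $\lambda_i<3/5$. Let $j$ be a site with $\lambda_j$ nearest to $4/5$.

In either case we claim that

$$A_{ik}-A_{jk}\ge c/n\qquad\text{for all }k\in I, \tag{18}$$

with an absolute constant $c$.

First let $k\ne i$. In case (a) we have $a_k<a_i<a_j$, and (18) follows from the first inequality of Lemma 3(ii) and (5). In case (b) we have $a_j<a_i<a_k$. Then (18) follows from the second inequality, because $\sigma(a_i)-\sigma(a_j)=n^2(\lambda_j^2-\lambda_i^2)/4$. For $k=i$, Lemma 3(iii) and (iv) give $nA_{ji}\le C$ and $nA_{ii}\ge c\log n-C_\delta$. This proves (18).

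Now consider the sites $k$ with $|\lambda_k-\lambda_j|\le1/10$. Every dominant site lies in $I$ or outside $W$, and is therefore at least $M/60$ sites away from $k$. Hence $Y_k\le NL^{-M/60}$, which decays faster than any power of $n$. These sites contribute $o(1)$ to $U_j$. For all other $k$, Lemma 3(iii) gives $A_{jk}\le C/n$.

Combining these facts with (13), (14) and (18), we find

$$U_i-U_j\ge\frac Nn\big(c(1-\eta)-C\eta\big)-o(1)\ge c_1, \tag{19}$$

where $c_1>0$ is absolute once $\eta$ is small enough.

On the other hand, increase $N_j$ by one. This is allowed because $j\notin S$. By minimality, (8) and Lemma 3(iv),

$$0\le U_j-1+\tfrac12A_{jj}+O(1/n)=U_j-1+o(1).$$

Also $U_i\le1+C/L^2$, by (13) and (15). Thus $U_i-U_j\le C/L^2+o(1)$, which contradicts (19) for large $L$ and $n$. Hence $S\subset I$. ∎

### E. Bifurcations from $\mu=(n+1)\Omega$

*Proof of the Theorem.* By the Proposition, every minimizer on $\mathcal C_\tau$ is a nonzero interior point. Lemma 1 provides a seed $u_\tau$ for each of the $2^{|S|}$ sign patterns. It remains to count these seeds modulo symmetry.

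The symmetries act on the coefficients of an element of $E_n$ by

$$z_l\mapsto e^{i(\alpha+l\beta)}z_l,$$

possibly composed with $z_l\mapsto\bar z_l$ and with $z_l\mapsto z_{-l}$. The last operation cannot occur in a symmetry relating two of our seeds, since the residue classes of $h$ and $-h$ modulo $4h$ are disjoint. Conjugating the coefficients fixes each seed.

Two equivalent seeds are therefore related by a multiplier $e^{i(\alpha+l\beta)}$, which must be real on $S$. The set $S$ contains sites $j$ and $j+2$, whose angular momenta differ by $4h$. Hence $e^{4ih\beta}=\pm1$, and the multiplier is one of

$$\pm1,\qquad\pm(-1)^{(l-h)/(4h)} .$$

Each symmetry class thus contains at most four of the $u_\tau$. Finally, $|S|\ge M/10-1$ and $M\ge\sqrt n/(2L)$. For large $n$,

$$B(n)\ge2^{|S|-2}\ge2^{\sqrt n/(40L)} .$$

This proves the Theorem with $\gamma=1/(40L)$. ∎

The symmetry group is compact. The solutions on branches with inequivalent seeds are therefore themselves inequivalent when $\mu-(n+1)\Omega$ is small and positive.

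## IV. Concluding remarks and future challenges

We have shown that the number of branches emerging from one level of the isotropic trap grows faster than any power of its degeneracy. Complete catalogues of the kind sought in [1,4] must therefore have superpolynomial length, whatever method produces them. The pure polar modes and multi-poles account for a vanishing fraction of the branches.

Two extensions need no new estimates. For attractive interactions, replacing $\varepsilon$ by $-\varepsilon$ in the reduced problem of Lemma 1 gives the same seeds, now for $\mu<(n+1)\Omega$. In a three-dimensional axisymmetric parabolic trap with irrational frequency ratio, $E_n$ multiplied by the axial ground state is a full eigenspace. Its reduced energy is $J$ up to scaling, so the same lower bound holds.

The result is asymptotic and local. We have not computed $L$ or $n_0$, and we make no claim about the dynamical stability of the new states or their continuation to large $\mu$.

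The true growth rate also remains open. Every seed is a critical point of $J$ on $E_n\cong\mathbb R^{2n+2}$. By Milnor's theorem [14], a subset of $\mathbb R^m$ defined by cubic equations has at most $3\cdot5^{m-1}$ connected components. If the critical points form finitely many symmetry classes, as the computations of [4] suggest, then

$$2^{\gamma\sqrt n}\le B(n)\le3\cdot5^{2n+1}.$$

Deciding whether the growth is fully exponential is a natural next problem. It would call for control of modes spaced more closely than $\sqrt n$, whose coefficients are also given exactly by (2).
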